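# A certified Q-score for quantum co-processors, with its optimal gate count and noise scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Q-score rates a quantum processor by the largest random graphs on which it finds cuts markedly better than random ones. We show that this test has two defects: unentangled qubits pass it at all large sizes, and a perfect processor running the prescribed depth-one circuit eventually fails it. We repair both with one extra measurement setting and a centered circuit. Passing the resulting *certified* test on $n$ vertices requires entanglement among $\Omega(n)$ qubits and $\Omega(n^2/\log n)$ two-qubit gates, even if classical computation, ancillas, feed-forward and post-selection are free. A noise-resilient compilation attains this gate count. Under depolarizing noise of rate $\epsilon$ per layer, the best certified score over all ancilla-free unitary circuits is $\Theta(\epsilon^{-1}\log\epsilon^{-1})$ with all-to-all connectivity and $\Theta(\epsilon^{-1})$ on a line.

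## Introduction

Application benchmarks judge hardware and software together. This makes them relevant to users, but it also lets the software do work that is then credited to the hardware.

The Q-score of Martiel, Ayral and Allouche [1] is a prominent example. It runs the Quantum Approximate Optimization Algorithm (QAOA) [2], or another MaxCut algorithm, on graphs from $\mathcal G(n,\frac12)$. From the mean cut $C(n)$ it forms

$$\beta(n)=\frac{C(n)-n^2/8}{\lambda n^{3/2}},\qquad \lambda=0.178,\tag{1}$$

and it reports the largest $n$ with $\beta(n)>0.2$. Its authors acknowledge that the test might be spoofed. They infer from small simulations that a perfect depth-one QAOA has an infinite score, and they study noise numerically.

Here we strengthen the test so that passing it provably requires quantum resources. We then determine, up to constant factors, how many gates it takes and how much noise it tolerates.

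Section I sets out our goals and reviews earlier work. Section II defines the test and states the results, which Section III proves. Section IV explains how to evaluate the score.

## I. Certifying quantum processors: goals and prior work

### A. A fourth criterion

Ref. [1] asks that a benchmark be *application-centric*, *hardware-agnostic* and *scalable*. We also ask that it be *sound*: a pass should imply a lower bound on the quantum resources used, however powerful the compiler.

As with any entanglement witness, we trust the final single-qubit measurements, and the prepared state must not depend on their basis. We make no complexity assumption and claim no computational advantage.

### B. Prior proposals

*1) Circuit-level protocols.* Quantum volume and cross-entropy benchmarking use exponentially costly classical post-processing, and the latter admits classical attacks [3].

*2) Application-level protocols.* With a 60-second limit, Ref. [4] reports Q-scores of 140 for a quantum annealer and 5,800 for classical simulated annealing. The Many-Body Quantum Score [5] compares a processor with an exactly solvable Ising quench. We know of no gate-count guarantee for either score.

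*3) Witnesses and lower bounds.* Using energy as an entanglement witness is standard [6], as is inferring entanglement depth from spin squeezing [7]. Ref. [8] uses squeezing to benchmark QAOA on complete graphs. Our normalization is a spin-wave bound in the spirit of the sum-of-squares bounds of [9].

Closest to our gate bound is the work of Al-Ghattas, Gamarnik and Kiani [10]; see also [11]. For sufficiently large $p$, they show that near-ground states of quantum $p$-spin glasses need $\Omega(n^2/\log n)$ gates, and they bound the entanglement depth. Counting the possible lists of low-order expectation values is their strategy. A further preprint, whose text we have not consulted, announces extensive entanglement depth for the two-spin glass [12].

Our gate bound concerns the two-local MaxCut Hamiltonian in a transverse field. It is linear in the gain over product states, allows adaptivity and post-selection, and is matched by a circuit.

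*4) Noise and compilation.* Entropy accumulation limits the useful depth of noisy circuits [13, 14]. Standard compilations of dense QAOA have depth $\Theta(n)$ [15], which suggests a size limit of order $1/\epsilon$. We show that the true limit is larger by a logarithm.

## II. The protocol

The test $T_n$ has three steps:

- (a) Draw graphs from $\mathcal G(n,\frac12)$, and let the processor prepare an $n$-qubit state $\rho$ for each.
- (b) Measure each copy entirely in the $Z$ basis or entirely in the $X$ basis, choosing after the preparation.
- (c) Compare $\beta(n)$ and a second ratio $\xi(n)$ with $0.2$.

### A. Description of the test

**Computing the score.** Let $G=(V,E)$ have adjacency matrix $A$, and put $\mu=-\lambda_{\min}(A)$. The two settings measure

$$\hat C=\sum_{ij\in E}\frac{1-Z_iZ_j}{2},\qquad \hat N=\sum_i\frac{1-X_i}{2}.$$

Define the *certified gain* and its ratio by

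$$\Phi=\langle\hat C\rangle-\frac{|E|}{2}-\mu\langle\hat N\rangle,\qquad \xi(n)=\frac{\mathbb E\,\Phi}{\Lambda n^{3/2}},\qquad \Lambda=\frac12-\frac{16\sqrt2}{15\pi}\approx0.01983.\tag{2}$$

Here $\mathbb E$ averages over the graph and any other classical randomness. The test passes if $\beta(n)>0.2$ and $\xi(n)>0.2$. The *certified Q-score* is the supremum of the sizes that pass.

Every pass is thus also a pass of the original test. Maximizing $\Phi$ is itself an application: it is the ground-state problem for the MaxCut annealing Hamiltonian at one value of the field.

**The reference circuit.** Any preparation is allowed, but we recommend the following. Let $J=2A-\mathbf 1\mathbf 1^T+I$, whose entries above the diagonal are independent uniform signs. Draw uniform signs $\tau,s_1,\dots,s_n$ and set $J'_{ij}=\tau s_is_jJ_{ij}$. Starting from $|+\rangle^{\otimes n}$, apply

$$U=\exp\Big(-i\theta\sum_{i<j}J'_{ij}Z_iZ_j\Big),\quad\text{then}\quad \prod_i X_i^{(1-s_i)/2}e^{i\tau\pi X_i/8},\tag{3}$$

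with $\theta=\gamma/\sqrt n$ and $\gamma=1/6$. This is depth-one QAOA for Sherrington–Kirkpatrick couplings [16], with a sign randomization that will help against noise.

**What a pass certifies.** A state is *$k$-producible* if it is a mixture of tensor products of states on at most $k$ qubits each.

An *$S$-gate preparation* starts from a product state on any number of qubits. It applies finitely many one- and two-qubit operations, at most $S$ of them two-qubit in any run, and outputs $n$ of the qubits. Operations may be unitaries, channels or measurements, chosen as arbitrary functions of $G$ and earlier outcomes. Post-selection before the output is allowed.

**Theorem 1.** *For every graph with at least one edge:*

*(a) Every $k$-producible state has $\Phi\le n(k-1)/(4\mu)$. In particular, separable states have $\Phi\le0$.*

*(b) Every state has $\Phi\le\frac12\operatorname{Tr}\big(\mu I-\sqrt{\mu(\mu I+A)}\big)$. Consequently $\limsup\xi(n)\le1$.*

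*(c) For every $S$, every $S$-gate preparation has*

$$\Phi\le\frac{29\,S\ln n}{\sqrt n}+\mathcal R(G),$$

*where $\mathcal R(G)\ge0$ depends only on $G$ and $\mathbb E\,\mathcal R=o(n^{3/2})$.*

Since $\mu\approx\sqrt n$, a pass requires entanglement depth $\Omega(n)$ and $\Omega(n^2/\log n)$ two-qubit gates.

### B. Perfect and noisy processors

**Theorem 2.** *Without noise, the reference circuit has limiting ratios $\beta\approx0.221$ and $\xi\approx0.625$, so its certified score is infinite. For all large $n$, the test can also be passed on exactly $n$ qubits with $O(n^2/\log n)$ two-qubit gates and depth $O(n/\log n)$. The compiler runs in randomized polynomial time.*

The least number of two-qubit gates that passes $T_n$ is therefore $\Theta(n^2/\log n)$.

Our noisy processor uses $n$ qubits for $T_n$. It starts in a product state and applies layers of disjoint one- and two-qubit unitaries. After each layer, every qubit is independently replaced by the maximally mixed state with probability $\epsilon$. Unlike in the simulations of [1], idle qubits are noisy too.

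The circuit may depend arbitrarily on $G$ and on classical randomness. Let $n^\star(\epsilon)$ be the best certified score over all such circuits.

**Theorem 3.** *As $\epsilon\to0$,*

$$n^\star(\epsilon)=\Theta\Big(\frac1\epsilon\log\frac1\epsilon\Big)\ \text{ with all-to-all connectivity},\qquad n^\star(\epsilon)=\Theta\Big(\frac1\epsilon\Big)\ \text{ on a line}.$$

## III. Discussion

We write $B\bullet F=\operatorname{Tr}(BF)$, use $\|\cdot\|_2$ for the Frobenius norm, and let $\tilde O$ hide powers of $\log n$. We use two standard random-matrix facts [17]:

- $\mathbb E|\mu-\sqrt n|=o(\sqrt n)$.
- The empirical spectrum of $A/\sqrt n$ converges in probability to the density $\frac2\pi\sqrt{1-t^2}$ on $[-1,1]$.

### A. The circuit choice

We first show why both the criterion and the circuit of [1] need to change.

**Proposition 1.** *(a) Efficiently computable basis states achieve $\liminf\beta(n)>0.74$.*

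*(b) Noiseless depth-one QAOA with phase operator $\exp(-i\theta\sum_{ij\in E}Z_iZ_j)$ has $\beta(n)\le O(n^{-1/2}\ln^3n)$, even with optimal angles for each graph. Its Q-score is therefore finite.*

*Proof.* (a) Choose spins greedily, with $z_t$ opposite in sign to $h_t=\sum_{j<t}A_{tj}z_j$. The cut is $|E|/2+\frac12\sum_t|h_t|$. Given the earlier spins, $h_t$ is a constant plus half a sum of $t-1$ uniform signs. Hence $\mathbb E|h_t|\ge(\frac12-o(1))\sqrt{2t/\pi}$, and $\liminf\beta\ge\sqrt{2/\pi}/(6\lambda)>0.74$.

(b) Let $d_i$ be the degrees and $t_{ij}$ the numbers of common neighbors. Put $a_{ij}=d_i+d_j-2-2t_{ij}$ and $c=\cos2\theta$. With mixer $e^{-ib\sum X_i}$, the formula of [18] reads

$$\langle\hat C\rangle-\frac{|E|}2=-\frac12\sum_{ij\in E}\big(T_{ij}\sin2b\cos2b+Q_{ij}\sin^22b\big),$$

$$T_{ij}=(c^{d_i-1}+c^{d_j-1})\sin2\theta,\qquad Q_{ij}=\tfrac12c^{a_{ij}}(1-\cos^{t_{ij}}4\theta).$$

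Except with exponentially small probability, all $d_i$ lie in $[0.45n,0.55n]$ and all $t_{ij}$ in $[0.2n,0.3n]$. The sum is then negligible unless $\theta$ lies within $\vartheta_0=\ln n/\sqrt n$ of $0$ or $\pi/2$, modulo $\pi$.

Suppose $0<|\theta|\le\vartheta_0$. Since $a_{ij}\le2\min(d_i,d_j)-2$, we have $T_{ij}^2\le16\theta^2c^{a_{ij}}$. Also

$$1-\cos^{t_{ij}}4\theta\ge1-e^{-n\theta^2}\ge\frac{n\theta^2}{1+\ln^2n}.$$

Each edge therefore contributes at most $T_{ij}^2/(8Q_{ij})\le4(1+\ln^2n)/n$.

Suppose instead that $\theta=\pi/2+\vartheta$ with $|\vartheta|\le\vartheta_0$. With $p_i=(-1)^{d_i}$,

$$\sum_ET_{ij}=\sum_ip_i\,d_i\sin2\vartheta\cos^{d_i-1}2\vartheta,\qquad \sum_EQ_{ij}=\sum_Ep_ip_jQ_{ij}(\vartheta).$$

Delete vertex $n$ and recompute the coefficients in the remaining graph, keeping the original $p_i$. Both sums change by $O(n\ln^2n)$.

Given the remaining graph, $p_1,\dots,p_{n-1}$ are independent uniform signs. The coefficients have $\vartheta$-derivatives $O(n\ln^2n)$ in the first sum and $O(\sqrt n\ln n)$ in the second. By orthogonality, the derivative of each sum has root mean square $O(n^{3/2}\ln^2n)$. Both sums vanish at $\vartheta=0$, so integration bounds the expected suprema of their absolute values by $O(n\ln^3n)$. ∎

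The triangle term $Q_{ij}$ causes the failure in (b), and centering removes its effect. To see this, replace $U|+\rangle^{\otimes n}$ in (3) by any state $\omega$ depending only on $J'$ and independent randomness. The output has

$$\langle Z_iZ_j\rangle=\tfrac12s_is_j\langle(Z_i-\tau Y_i)(Z_j-\tau Y_j)\rangle_\omega,\qquad \langle X_i\rangle=\langle X_i\rangle_\omega.$$

Now $A_{ij}=(1+\tau s_is_jJ'_{ij})/2$, and $J'$ is independent of $(\tau,s)$. Averaging over these signs gives

$$\mathbb E\Big[\langle\hat C\rangle-\frac{|E|}2\Big]=\frac18\sum_{i\ne j}\mathbb E\,J'_{ij}\langle Y_iZ_j\rangle_\omega.\tag{4}$$

Put $X_i^+=X_i+iY_i$. Then $U^\dagger X_i^+U=X_i^+\exp(2i\theta\sum_jJ'_{ij}Z_j)$, so the perfect circuit has

$$\langle X_i\rangle_\omega=\cos^{n-1}2\theta,\qquad J'_{ij}\langle Y_iZ_j\rangle_\omega=\sin2\theta\cos^{n-2}2\theta.$$

It follows that

$$\lambda\beta(n)\to\frac\gamma4e^{-2\gamma^2},\qquad \Lambda\xi(n)\to\frac\gamma4e^{-2\gamma^2}-\frac12\big(1-e^{-2\gamma^2}\big).\tag{5}$$

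Setting $\gamma=1/6$ proves the first assertion of Theorem 2.

### B. Test definition and certified ratio

The upper bounds rest on one observation: a qubit polarized along $X$ has a $Z$ outcome that the other qubits cannot predict.

For a state $\rho$, let $x_i=\langle X_i\rangle$ and $m_i=\langle Z_i\rangle$. Define

$$K_{ij}=\langle Z_iZ_j\rangle-m_im_j+\delta_{ij}(1-x_i^2),\qquad F=\min(K,3)-I,$$

where the minimum acts on eigenvalues. Note that $\operatorname{Tr}K\le2n$. Put $h(r)=r+r^{-1}-2$.

**Lemma 1.** *The matrix $K$ is positive definite, and*

$$4\Phi\le-A\bullet(K-I)-\mu\operatorname{Tr}h(K).\tag{6}$$

*Moreover, every symmetric $B\succeq-\mu I$ satisfies*

$$-B\bullet(K-I)-\mu\operatorname{Tr}h(K)\ \le\ -B\bullet F-\frac\mu4\|F\|_2^2\ \le\ \frac{\|B\|_2^2}{\mu}.\tag{7}$$

*Proof.* For a real vector $v$, the uncertainty relation between $\sum_jv_jZ_j$ and $Y_i$ gives $\operatorname{Var}(\sum_jv_jZ_j)\ge v_i^2x_i^2$. Thus $v^TKv\ge v_i^2$ for every $i$, and $K\succ0$. Taking $v=K^{-1}e_i$ gives $(K^{-1})_{ii}\le1$.

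Since $\operatorname{Tr}K=n-|m|^2+\sum_i(1-x_i^2)$, we obtain

$$|m|^2+\operatorname{Tr}h(K)\le\sum_i(1-x_i^2)\le4\langle\hat N\rangle.$$

Because $A$ has zero diagonal,

$$4\langle\hat C\rangle-2|E|=-A\bullet(K-I)-m^TAm\le-A\bullet(K-I)+\mu|m|^2.$$

These two inequalities give (6).

For (7), write $K-I=(K-3)_++F$. We have $-B\bullet(K-3)_+\le\mu\operatorname{Tr}(K-3)_+$. Checking $r\le3$ and $r\ge3$ separately shows that

$$h(r)\ge(r-3)_++\tfrac14(\min(r,3)-1)^2.$$

This proves the first inequality. Completing the square proves the second. ∎

*Proof of Theorem 1(a).* By linearity of $\Phi$, consider a single tensor product. Then $K$ is block diagonal, so in (6) we may replace $A$ by its block-diagonal part $B$. This part satisfies $B\succeq-\mu I$ and $\|B\|_2^2\le n(k-1)$. Apply (7). ∎

*Proof of Theorem 1(b).* The right side of (6) equals $2\mu n-\operatorname{Tr}[(A+\mu I)K+\mu K^{-1}]$. The bound follows by expanding

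$$\big\|(A+\mu I)^{1/2}K^{1/2}-\sqrt\mu\,K^{-1/2}\big\|_2^2\ge0.$$

For the limit, use the random-matrix facts, Fatou's lemma, and

$$\frac2\pi\int_{-1}^1\sqrt{1+t}\,\sqrt{1-t^2}\,dt=\frac{32\sqrt2}{15\pi}.\qquad∎$$

### C. The number of gates

We show that any one state has a large gain on very few graphs, and that small preparations produce few distinguishable states.

*Proof of Theorem 1(c).* Assume $n\ge64$, since smaller sizes can be absorbed into $\mathcal R$.

**A fixed state.** Apply (6) and the first inequality of (7) with $B=A=(J+\mathbf 1\mathbf 1^T-I)/2$. Since $-I\preceq F\preceq2I$,

$$4\Phi\le W_\rho+\tfrac32n+n|\mu-\sqrt n|,\qquad W_\rho=-\sum_{i<j}J_{ij}F_{ij}-\frac{\sqrt n}4\|F\|_2^2.\tag{8}$$

If $\rho$ does not depend on $G$, neither does $F$. The inequality $\cosh t\le e^{t^2/2}$ then gives

$$\mathbb E\,e^{\sqrt n\,W_\rho}\le1.\tag{9}$$

**Counting preparations.** Let $S\le n^2$ and $S'=S+n$. Resolve every operation into Kraus operators, and measure the discarded qubits. Discarded qubits that meet no two-qubit operation factor out. After absorbing the one-qubit operators, the output is a mixture of pure states proportional to

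$$|\psi\rangle=\langle0|_{\rm anc}\,M_{S'}\cdots M_1|0\cdots0\rangle.$$

Here the $M_t$ are arbitrary complex $4\times4$ matrices acting on pairs among $n+2S\le3n^2$ qubits. The $n$ extra matrices account for output qubits that meet no two-qubit operation. By linearity it suffices to bound $\Phi$ on these states.

There are at most $(3n^2)^{2S'}$ wirings. For each, consider the real polynomials

$$\langle\psi|(O-t/n)|\psi\rangle,\qquad O\in\{X_i,\ Z_iZ_j\},\quad t=-n,\dots,n.$$

Their number $M$ lies between $n^3$ and $3n^3$. They have degree at most $2S'$ in $32S'$ real variables.

Warren's theorem [19] says that $M\ge\nu$ polynomials of degree at most $\delta$ in $\nu$ variables have at most $(8e\delta M/\nu)^\nu$ sign patterns in $\{-,0,+\}^M$. Here this is at most $(5n^3)^{32S'}$.

Choose one normalized state for each wiring and each pattern realized by a nonzero $\psi$. The resulting family $\mathcal F_S$ does not depend on $G$, and

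$$\ln|\mathcal F_S|\le S'(100\ln n+54)\le113\,S'\ln n.$$

States with the same pattern have all the listed expectations within $1/n$ of each other. Their gains therefore differ by at most $n$.

**Combining the bounds.** Set

$$\mathcal Z=\sum_{S=0}^{n^2}\frac1{|\mathcal F_S|}\sum_{\psi\in\mathcal F_S}e^{\sqrt nW_\psi}.$$

Every $\psi\in\mathcal F_S$ has $\sqrt nW_\psi\le\ln|\mathcal F_S|+\ln(1+\mathcal Z)$. By (8), the claimed bound holds with

$$\mathcal R=29\sqrt n\ln n+\frac{\ln(1+\mathcal Z)}{\sqrt n}+2n+n|\mu-\sqrt n|.$$

By (9), $\mathbb E\mathcal Z\le n^2+1$, so $\mathbb E\mathcal R=o(n^{3/2})$. For $S>n^2$ the bound follows from $\hat C-|E|/2\preceq\mu n/4$. ∎

### D. An optimal compilation

Fix a small $\eta>0$. Use $d=\lfloor(1-\eta)n\rfloor$ qubits as *data* and the rest as *helpers*. We implement the terms of $U$ between data qubits and omit the others. All qubits start in $|+\rangle$ and receive the last layer of (3). Constants below may depend on $\eta$.

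**Rectangles.** We use Lupanov's grouping of rows [20]. Put $\ell=\lfloor\frac12\log_2n\rfloor$ and split the data into blocks of size $\ell$, the last possibly smaller.

For each block $L$, classify the qubits $i$ of earlier blocks by the vector $(J'_{ij})_{j\in L}$, *up to overall sign*. Cut each class into groups of size $\ell$, with at most one smaller group. This gives at most $n/\ell+2^\ell\le2n/\ell$ groups per block.

Each group $H$ defines a rectangle $g=H\times L$ on which $J'$ has rank one:

$$\sum_{i\in H,\,j\in L}J'_{ij}Z_iZ_j=u_gv_g.$$

Here $u_g$ and $v_g$ are signed sums of at most $\ell$ operators $Z_i$. Treat pairs within a block as $1\times1$ rectangles. Then every data pair lies in exactly one of $O(n^2/\ell^2)$ rectangles, and each qubit belongs to at most $5n/\ell$ of them.

**One rectangle in $O(\ell)$ gates.** We use a geometric phase [21] on a helper $a$. Put $P=iu_gY_a$ and $Q=iv_gZ_a$, so that $[P,Q]=-2iu_gv_gX_a$. The product $V_3(t)=e^{tP}e^{tQ}e^{-tP}e^{-tQ}$ has logarithm $t^2[P,Q]+O((t\ell)^3)$.

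The order can be raised in the manner of [22]. For $r\ge3$, set

$$V_{r+1}(t)=V_r(\kappa t)\,V_r(2^{1/r}\kappa t)^{-1}\,V_r(\kappa t),\qquad \kappa=(2-4^{1/r})^{-1/2}.$$

By the Baker–Campbell–Hausdorff formula, this preserves the quadratic term and cancels the term of order $r$. Hence

$$V_g:=V_{12}\big(\sqrt{\theta/2}\big)=e^{-i\theta u_gv_gX_a}+\tilde O(n^{-3})\tag{10}$$

in operator norm. We call $V_g$ a *gadget*. It has $O(1)$ factors, each consisting of at most $\ell$ commuting rotations about $Z_iY_a$ or $Z_iZ_a$.

Helpers have $X_a=1$, so the gadgets together implement the data part of $U$ with error $\tilde O(1/n)$. They use $O(n^2/\ell)$ gates.

**Scheduling.** Assign each rectangle independently and uniformly to one of $\lceil n/\ell^2\rceil$ rounds. The number containing a given qubit in a given round has mean at most $5\ell$. By the Chernoff bound it exceeds $30\ell$ with probability at most $2^{-30\ell}$. With high probability this happens nowhere; otherwise we resample.

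Split rounds until each holds at most $n-d$ rectangles, and give these distinct helpers. There are still $O(n/\ell^2)$ rounds.

Gates on different helpers commute, so the gadgets of a round can advance together, one factor at a time. Each such step is a bipartite graph of commuting gates with degree at most $30\ell$. König's edge-coloring theorem schedules it in $30\ell$ layers. After padding, the total depth is a fixed number $D=\Theta(n/\log n)$.

### E. The effect of noise

A gadget couples many qubits, so a fault inside it might spread. The next lemma shows that this effect vanishes in the limit.

**Lemma 2.** *Suppose $q=\epsilon D\le1$. Commute the final noise before the last layer, and let $\omega$ be the state entering that layer. Uniformly over data qubits $i\ne j$ and helpers $a$,*

$$\mathbb E\langle X_i\rangle_\omega\ge(1-2q)\cos^{d-1}2\theta-o(1),\qquad \mathbb E\langle X_a\rangle_\omega\ge1-2q-o(1),$$

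$$\mathbb E\,J'_{ij}\langle Y_iZ_j\rangle_\omega\ge(1-6q)\sin2\theta\cos^{d-2}2\theta-o(n^{-1/2}).$$

*Proof.* **Independent signs.** Negating $J'$ on a rectangle changes neither the rectangles nor the schedule. Condition on the schedule and on $J'$ up to these negations. On rectangle $g$ we then have $J'=\sigma_gJ^0$, with $J^0$ fixed and the $\sigma_g$ independent uniform signs.

**Moving the faults.** The noise applies independent Pauli faults, and a given qubit suffers one with probability at most $q$. Fix the faults and commute them to the end. This reverses some rotation angles and leaves a final Pauli operator independent of the $\sigma_g$.

Call a gadget *hit* if one of its qubits suffers a fault during its round. This has probability $O(\epsilon\ell^2)=\tilde O(1/n)$. A hit gadget still commutes with every data $Z$. It is within $\tilde O(n^{-1/4})$ of the identity, because it consists of $O(\ell)$ rotations by angles $O(n^{-1/4})$.

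Every other gadget is merely conjugated by a Pauli operator. By (10), at a total cost of $\tilde O(1/n)$ we may take it to be

$$V_g=\exp\Big(-i\theta\sigma_gX_{a(g)}\sum_{ij\in g}\tilde J_{ij}Z_iZ_j\Big),\qquad \tilde J_{ij}=\pm J^0_{ij}.$$

The sign is $+$ if $i$, $j$ and the helper $a(g)$ are fault-free.

**Without the hit gadgets.** Delete them for now. Averaging over $\sigma_g$ evolves observables by the contraction $\mathcal E_g(O)=\mathbb E_{\sigma_g}V_g^\dagger OV_g$.

For the third estimate, let $g_0$ be the rectangle containing the pair $ij$, with helper $a$. We may assume it is not hit, at a cost of $\tilde O(1/n)$. The weight $J'_{ij}$ replaces its map by

$$\mathcal E'(O)=J^0_{ij}\,\mathbb E_{\sigma_{g_0}}\sigma_{g_0}V_{g_0}^\dagger OV_{g_0},$$

which has norm $O(\theta\ell^2)=\tilde O(n^{-1/2})$.

If $g$ contains $i$, let $w_g=\sum_l\tilde J_{il}Z_l$, summed over the partners $l$ of $i$ in $g$. Consider observables of the form $X_i^+f(Z)$ or $X_i^+f(Z)X_a$, where $f$ involves only the other data qubits. This class is preserved:

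- If $g$ does not contain $i$, then $\mathcal E_g$ acts trivially.
- If $g$ contains $i$, then $\mathcal E_g$ multiplies by $\cos(2\theta w_g)$.
- The map $\mathcal E'$ multiplies by $iJ^0_{ij}X_a\sin(2\theta w_{g_0})$.

The partner sets partition the other $d-1$ data qubits. In the state $|+\rangle^{\otimes n}$, the evolved $X_i^+$ and the weighted evolved $X_i^+Z_j$ therefore have expectations

$$\cos^{d-1}2\theta\qquad\text{and}\qquad iJ^0_{ij}\tilde J_{ij}\sin2\theta\cos^{d-2}2\theta.$$

Every helper's $X$ is unchanged.

Now take real and imaginary parts and include the final Pauli operator. Each quantity has its ideal magnitude. Its sign is positive whenever the one qubit concerned, or the three qubits $i,j,a$, are fault-free. This gives the factors $1-2q$ and $1-6q$.

**Restoring the hit gadgets.** Telescope the difference between the two compositions of maps, so that each restored gadget acts on an observable from the evolution just computed. A hit gadget involving neither $i$ nor $a$ commutes with that observable and contributes zero.

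At most $O(n)$ gadgets involve $i$ or $a$, so on average $\tilde O(1)$ of them are hit. Each contributes $\tilde O(n^{-1/4})$. In the third estimate every term also contains $\mathcal E'$, so the total error there is $\tilde O(n^{-3/4})$. ∎

*Proof of Theorem 2 and the lower bounds in Theorem 3.* Insert Lemma 2 into (4) and (2). Pairs involving a helper contribute zero to (4), since $\omega$ does not depend on their couplings.

As $\eta,q\to0$, the resulting limiting lower bounds approach the values in (5), for which both ratios exceed $0.2$. Hence there are positive constants $\eta,q_0,n_0$ such that the test passes whenever $n\ge n_0$ and $\epsilon D\le q_0$.

Taking $\epsilon=0$ completes Theorem 2. Since $D=\Theta(n/\log n)$, we also get $n^\star=\Omega(\epsilon^{-1}\log\epsilon^{-1})$ with all-to-all connectivity.

On a line, the odd–even swap network [15] implements $U$ exactly in $n$ layers, up to relabeling. Commuting faults to the end only reverses couplings of faulty logical qubits. The estimates of Lemma 2 therefore hold with $d=n$ and $D=n+1$, giving $n^\star=\Omega(1/\epsilon)$. ∎

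*Proof of the upper bounds in Theorem 3.* By linearity, fix the circuit's classical randomness. Let $D$ be its depth and $\bar x=\frac1n\sum_ix_i$.

Each noise layer multiplies the relative entropy to the maximally mixed state by at most $1-\epsilon$ [13]. Subadditivity of entropy and Pinsker's inequality then give $\bar x^2\le(2\ln2)e^{-\epsilon D}$.

On the other hand, $\hat C-|E|/2\preceq\mu n/4$ implies $\Phi\le\frac14\mu n(2\bar x-1)$. Thus $\Phi\le0$ unless $D<2/\epsilon$.

**All-to-all connectivity.** A circuit with $D<2/\epsilon$ has at most $n/\epsilon$ two-qubit gates. By Theorem 1(c), passing requires

$$0.2\,\Lambda\le\frac{29\ln n}{\epsilon n}+o(1),$$

where the $o(1)$ term is independent of $\epsilon$. Hence $n=O(\epsilon^{-1}\log\epsilon^{-1})$.

**The line.** Divide the line into intervals of length $w=\lceil4/\epsilon\rceil$. Nonadjacent intervals have disjoint light cones, so $K$ is block tridiagonal. The placement of vertices may depend on $G$, so we need a bound valid for all placements.

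For unit vectors $u,v$, Hoeffding's inequality gives $\Pr[u^TJv>\sqrt n/4]\le e^{-n/64}$. Apply this to $\frac14$-nets on all coordinate subspaces of dimension $\lfloor\zeta n\rfloor$. There are at most $\big(\binom n{\lfloor\zeta n\rfloor}9^{\zeta n}\big)^2$ pairs, which is below $e^{n/128}$ for a small constant $\zeta\le0.01$. With high probability, every submatrix of $J$ with at most $\zeta n$ rows and columns therefore has norm at most $\sqrt n/2$.

Suppose $w\le\zeta n$, and let $B$ be the block-tridiagonal part of $J/2$. With high probability $\|B\|\le\frac34\sqrt n\le\mu$, and always $\|B\|_2^2\le\frac34wn$. Since $K\succ0$ and $\operatorname{Tr}K\le2n$,

$$-A\bullet(K-I)\le-B\bullet(K-I)+n.$$

Lemma 1 now gives $4\Phi\le\zeta n^{3/2}+n$. The exceptional graphs contribute $o(n^{3/2})$ to $\mathbb E\Phi$, because $\Phi\le\mu n/4$. Thus $\xi\le\zeta/(4\Lambda)+o(1)<0.2$ for large $n$, and passing requires $n=O(1/\epsilon)$. ∎

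## IV. Running the certified test

For each graph, compute $\mu$ in $O(n^3)$ time. Record the cut on $Z$-basis shots and the number of $-1$ outcomes on $X$-basis shots. Their sample means give an unbiased estimate of $\Phi$.

Both $\hat C$ and $\mu\hat N$ lie in $[0,n^2]$. By Hoeffding's inequality, $O(n\delta^{-2}\log(1/\alpha))$ independent shots give accuracy $\delta n^{3/2}$ with confidence $1-\alpha$. No circuit simulation or optimal cut is needed.

Theorem 1(a) holds graph by graph at every size, so a measured gain certifies entanglement depth at least $1+4\mu\Phi/n$, up to statistical error. The constants in Theorem 1(c) and in the compiler are not optimized. Those results describe scaling and are not numerical predictions for present devices.

## V. Conclusion

Adding an $X$-basis measurement to the Q-score yields a scalable test that classical precomputation cannot replace. Perfect processors pass it at every large size, and its minimum cost is $\Theta(n^2/\log n)$ two-qubit gates. Under depolarizing noise, all-to-all connectivity improves the best score over that of a line by a factor $\Theta(\log(1/\epsilon))$.

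For a square grid, our results place the score between the orders $1/\epsilon$ and $\epsilon^{-1}\log\epsilon^{-1}$. Its exact order remains open, as does the upper bound when idle qubits are noiseless.
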